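\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=cyan,linkcolor=magenta]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\orb}{\mathcal{O}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\del}{\partial}
\newcommand{\ssm}{\smallsetminus}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{observation}[equation]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}

\begin{document}

\title{Simultaneous universal circles from closed curves}
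\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Landry, Minsky and Taylor proved that the flow space boundary of a pseudo-Anosov flow on a closed atoroidal $3$-manifold is a universal circle for every taut foliation almost transverse to the flow. Their argument rests on Fenley's analysis of stable and unstable rays in the leaves of the foliation. We give a short proof that bypasses this analysis. The monotone maps are built from closed curves in leaves, and the main step is to turn an obstruction to their existence into a torus.
\end{abstract}
\maketitle

\section{Introduction}

The fundamental group of an atoroidal $3$-manifold acts on a circle whenever the manifold carries a taut foliation \cite{Thu98, CD03} or a pseudo-Anosov flow \cite{CD03, Fen12}. Landry, Minsky and Taylor \cite{LMT} showed that the circle of a flow serves at once for all the foliations almost transverse to it. Their theorem has since been applied to continuous extension of leaves \cite{FLT26} and to Mosher's transverse finiteness conjecture \cite{LT26}.

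This article gives a simpler proof of that theorem. Throughout, $M$ is a closed, connected, oriented $3$-manifold which is \emph{atoroidal}: $\Z^2$ does not embed in $\pi_1(M)$.

\subsection{Circles from foliations and from flows}

Let $\FF$ be a taut foliation of $M$, with lift $\wt\FF$ to the universal cover $\wt M$. Each leaf $\lambda$ of $\wt\FF$ is a hyperbolic plane, with an ideal circle $\del\lambda$. A \emph{universal circle} for $\FF$ is one circle, acted on by $\pi_1(M)$, that maps monotonically and equivariantly onto all of these; see Definition~\ref{def:uc}.

Let $\phi$ be a pseudo-Anosov flow almost transverse to $\FF$. This means that a dynamic blowup of the flow, which we also call $\phi$, is positively transverse to $\FF$. The flowlines in $\wt M$ form a plane $\orb$, the \emph{flow space}, which Fenley compactified by a circle $\del\orb$. We write $\Theta\colon\wt M\to\orb$ for the projection.

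\subsection{Summary of the result and its proof}

A \emph{ray} is a continuous map defined on $[0,\infty)$. We say that $p\in\del\orb$ and $\xi\in\del\lambda$ are \emph{tied} if some ray in $\lambda$ converges to $\xi$ while its projection to $\orb$ converges to $p$.

\begin{theorem}[Landry--Minsky--Taylor]\label{th:main}
Suppose that a taut foliation $\FF$ of $M$ is almost transverse to a pseudo-Anosov flow $\phi$. For each leaf $\lambda$ of $\wt\FF$ there is a unique monotone map $\pi_\lambda\colon\del\orb\to\del\lambda$ such that $\pi_\lambda(p)=\xi$ whenever $p$ and $\xi$ are tied. These maps make $\pi_1(M)\curvearrowright\del\orb$ a universal circle for $\FF$.
\end{theorem}

We check in Section~\ref{sec:same} that these are the maps of \cite{LMT}, so this is \cite[Theorem 1.1]{LMT}. The proof has two steps.

First, an essential closed curve in a leaf can be chosen so that its lift converges to $\del\orb$ at both ends. Rays that wind around such curves give a dense set of tied points in every $\del\lambda$, and these move continuously with $\lambda$ (Section~\ref{sec:markers}).

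Second, no $p\in\del\orb$ is tied to two points of $\del\lambda$ (Section~\ref{sec:maps}). Otherwise a whole arc of $\del\lambda$ would be pinched to $p$. The largest visual measure of a pinched arc is a continuous function on $M$. Its level set at $2/3$ consists of tori, and atoroidality forces it to be empty. Then $\pi_1(M)$ fixes $p$, which is quickly ruled out. Once the two steps are done, the axioms of a universal circle take a few lines each.

\subsection{Earlier work}

The proof in \cite{LMT} starts from three theorems of Fenley: stable and unstable rays in $\lambda$ converge in $\del\lambda$, the endpoints of each kind are dense, and they vary continuously with $\lambda$ \cite[Corollary 5.5, Proposition 6.3, Lemma 6.2]{Fen09}. The difficulty lies in these theorems. They come out of Sections 4--6 of \cite{Fen09}, which rely in turn on the Leaf Pocket Theorem \cite[Theorem 5.2]{CD03}.

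We assume no result from \cite{LMT}, \cite{Fen09} or \cite{CD03}. What we do assume is listed in Sections~\ref{sec:fol} and~\ref{sec:flow}, and each item there concerns the foliation alone or the flow alone. Convergence of stable and unstable rays in $\del\lambda$ becomes a corollary.

Several ideas are borrowed. Lemma~\ref{lem:shadow} is a weak form of Fenley's description of shadows \cite[\S4]{Fen09}. Section~\ref{sec:dense} adapts the sawblade argument by which Calegari and Dunfield prove Thurston's Leaf Pocket Theorem \cite[\S5]{CD03}; bringing that theorem to bear on a transverse flow is Fenley's idea. The passage from tied points to monotone maps, and the final verification of the axioms, follow the pattern of \cite{LMT}. The new ingredients are the use of closed curves in place of foliation rays and the torus argument. For depth one foliations and transverse flows without perfect fits, see also Huang \cite{Hua24}. The further results of \cite{LMT}, on gaps, minimality and rigidity, are not treated here.

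\section{Foliations, flows, and shadows}

\subsection{Taut foliations and their ideal circles}\label{sec:fol}

By Novikov \cite{Nov65}, the leaves of $\FF$ are $\pi_1$-injective, and each leaf $\lambda$ of $\wt\FF$ is a properly embedded plane. The coorientation labels the two sides of $\lambda$ as \emph{above} and \emph{below}. The leaves of $\wt\FF$ form an oriented, possibly non-Hausdorff, $1$-manifold $\LL$.

By Candel \cite{Can93}, we may fix a continuously varying hyperbolic metric on the leaves. Since $M$ is compact, a nontrivial deck transformation preserving $\lambda$ acts on it as a hyperbolic isometry. Geodesic rays from $x\in\lambda$ identify the unit tangent circle at $x$ with $\del\lambda$. This gives the \emph{visual measure} $\nu_x$ on $\del\lambda$, which we normalize to have mass $1$. As $x$ moves along transversals, it also gives the charts of a circle bundle $E_\infty=\bigcup_\lambda\del\lambda$ over $\LL$.

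A theorem of Gabai \cite{Gab91} says that in a closed $3$-manifold other than the $3$-torus, no minimal set of a Reebless foliation consists entirely of planes; see \cite[Proposition 4.2]{Li02} or \cite[Corollary 8.14]{KR17}. Thus the closure of every leaf of $\FF$ contains a leaf with nontrivial fundamental group.

\subsection{The flow space and its boundary}\label{sec:flow}

The plane $\orb$ carries invariant stable and unstable singular foliations. Blowing down gives an equivariant map $\orb\to\orb_0$ to the flow space of the original pseudo-Anosov flow. It collapses finite trees to singular points, is a homeomorphism elsewhere, matches up the leaves, and identifies the two ideal circles. A leaf is \emph{regular} if its image in $\orb_0$ has no singular point. It is \emph{generic} if its stabilizer is trivial, and a point is generic if both leaves through it are.

We use the following facts. General references are \cite{BM25} for pseudo-Anosov flows and \cite[\S3]{LMTb} for blowups.

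\begin{enumerate}[label=(F\arabic*), leftmargin=*]
\item\label{F:disk} $\wt M\cong\orb\times\R\cong\R^3$, so $M$ is irreducible \cite{FM01}. The action on $\orb$ extends to the closed disk $\ol\orb=\orb\cup\del\orb$, and on $\del\orb$ it is faithful and preserves orientation \cite{Fen12}. Each end of a stable or unstable leaf converges to a point of $\del\orb$, and every open arc of $\del\orb$ contains endpoints of uncountably many leaves \cite[Theorem 3]{Bon23}.

\item\label{F:saddle} Stabilizers of stable and unstable leaves are cyclic. All but countably many leaves are generic, and generic leaves are regular. A nontrivial element fixing a point of $\orb_0$ contracts one leaf through that point and expands the other.

\item\label{F:asymp} Call two flowlines in $\wt M$ \emph{proximal} if any forward half of one is at distance zero from any forward half of the other. Flowlines over a regular stable leaf are proximal. Any other stable leaf is a tree with finitely many edges, some of them unbounded. Each open edge is directed toward one of its vertices, and the flowlines over the edge are proximal to the flowline over that vertex. At least two edges are directed toward each vertex. The same holds for unstable leaves with time reversed.

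\item\label{F:skew} Unless $\phi$ is an $\R$-covered Anosov flow, the action on $\del\orb$ has no global fixed point, and is in fact minimal \cite[Theorem 7.3]{BBM24}. An $\R$-covered Anosov flow on an atoroidal manifold is \emph{skew} \cite{Fen94, Bar95}: $\orb$ is the strip $\{|x-y|<1\}$ foliated by vertical and horizontal lines, and $\del\orb$ consists of its two boundary lines and its two ends. In this case some element of $\pi_1(M)$ fixes each point of a bi-infinite sequence running from one end to the other, and translates the flowlines over consecutive points in opposite directions.
\end{enumerate}

The description of singular leaves in \ref{F:asymp} comes from the definition of a blowup. Proximality over a regular leaf survives the blowup because the original orbits are forward asymptotic and keep returning to the complement of a fixed neighborhood of the singular orbits.

The \emph{limit set} of a subset of $\orb$ is the intersection of its closure with $\del\orb$.

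\subsection{Shadows of leaves}

A flowline can cross a leaf $\lambda$ of $\wt\FF$ only upward, hence at most once. So $\Theta$ maps $\lambda$ homeomorphically onto an open set $\Omega_\lambda\subset\orb$, its \emph{shadow}. We orient the leaves so that these maps preserve orientation. A compact subset of $\Omega_\lambda$ lifts to all leaves near $\lambda$, and the lift varies continuously.

\begin{lemma}[Convexity of shadows]\label{lem:shadow}
Every $z\in\orb\ssm\Omega_\lambda$ lies on a properly embedded line that is contained in a stable or unstable leaf and misses $\Omega_\lambda$. Consequently:
\begin{enumerate}[label=(\roman*)]
\item each regular leaf meets $\Omega_\lambda$ in a connected set;
\item if both leaves through a point are regular and meet $\Omega_\lambda$, then the point is in $\Omega_\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry, assume that $z$ belongs to the closed set $B$ of points whose flowlines lie entirely below $\lambda$. Since $M$ is compact, there is $\delta>0$ such that a flowline passing within $\delta$ of $\lambda$ crosses it. Hence a flowline proximal to one in $B$ is below $\lambda$ at arbitrarily large times, and so is itself in $B$.

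If the stable leaf of $z$ is regular, it therefore lies in $B$. Otherwise, by \ref{F:asymp}, $B$ contains a vertex $v$ which is either $z$ or the vertex toward which the edge of $z$ is directed. With any vertex, $B$ contains the closures of all edges directed toward it. Follow directed edges backward from $v$ along two different paths, one containing $z$, until both reach unbounded edges. Their union is the required line.

Statement (ii) is immediate. For (i), let $z\notin\Omega_\lambda$ lie on a regular leaf $\ell$ that meets $\Omega_\lambda$. The line through $z$ is not $\ell$, so it crosses $\ell$ at $z$ and nowhere else, and the connected set $\Omega_\lambda$ lies on one side of it.
\end{proof}

\section{Markers from closed curves}\label{sec:markers}

\subsection{Choosing the curves}

The first lemma uses the closing argument of Poincar\'e and Bendixson.

\begin{lemma}\label{lem:curve}
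Suppose that $g\ne1$ preserves a leaf $\lambda$ of $\wt\FF$. Then there are a nontrivial power $h$ of $g$ and a path $a\colon\R\to\Omega_\lambda$, with $a(t+1)=ha(t)$, each end of which converges to a point of $\del\orb$.
\end{lemma}

\begin{proof}
We first find $h$ and an equivariant path $a$ such that
\begin{itemize}
\item[$(*)$] $a(0)$ is generic, and $a^{-1}(\ell)$ is bounded for every generic leaf $\ell$.
\end{itemize}
Try $h=g$ and any equivariant path in $\Omega_\lambda$ with $a(0)$ generic. Suppose that $(*)$ fails for a generic leaf $\ell$, say a stable one, and orient $\ell$. Infinitely many of the leaves $g^n\ell$ meet $a([0,1])$. On each, choose a generic point of $\Omega_\lambda$ in a fixed compact neighborhood of $a([0,1])$. The image of this neighborhood in $\orb_0$ is covered by finitely many product-foliated rectangles. So two of the chosen points lie in one rectangle, with their stable leaves running through it in the same direction.

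After renaming, we have a nontrivial power $h$ of $g$ and a generic point $w\in\ell\cap\Omega_\lambda$ whose unstable leaf $u$ is crossed by $\ell$ and $h\ell$ in the same direction. Let $z=u\cap h\ell$. Then $z\ne w$ and $z\neq hw$, because $\ell$ and $u$ are generic. Define a new path $a$ by following $u$ from $w$ to $z$, then $h\ell$ from $z$ to $hw$, and extending $h$-equivariantly. It lies in $\Omega_\lambda$ by Lemma~\ref{lem:shadow}.

This path arrives at $u$ from one side and leaves on the other, so it turns opposite ways at $w$ and $z$. As $h$ preserves orientation, it is a staircase, turning alternately left and right. Thus each $h^n\ell$ separates $h^{n-1}\ell$ from $h^{n+1}\ell$, and $a$ crosses each of the disjoint strips between these leaves just once. A stable leaf is one of the $h^n\ell$ or meets at most one strip, so its preimage under $a$ is bounded. The leaves $h^nu$ give the same conclusion for unstable leaves. This proves $(*)$.

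Now let $t\to\infty$; the other end is symmetric. Suppose that the image of $a(t)$ in $\orb_0$ accumulates at a point $q$. There are arbitrarily small polygons around $q$ with sides on generic leaves, so by $(*)$ the image converges to $q$. Then $hq=q$ and $h^na(0)\to q$. By \ref{F:saddle}, $a(0)$ lies on a leaf through $q$, which is impossible for a generic point.

So the accumulation set of $a(t)$ is a connected subset of $\del\orb$. If it is not a point, \ref{F:disk} gives two ends of generic leaves converging to distinct points in its interior. Joining them by a compact arc produces a line that $a$ must meet at arbitrarily large times. But $a$ eventually misses the compact arc, and by $(*)$ it eventually misses the two leaves.
\end{proof}

\subsection{Density of markers}\label{sec:dense}

\begin{definition}
A \emph{marker} consists of an interval $I\subset\LL$ and a ray $r$ in $\orb$ converging to a point of $\del\orb$, such that $r$ lifts to a ray $r_\mu$ in each leaf $\mu\in I$, and $r_\mu$ converges to a point of $\del\mu$ that depends continuously on $\mu$. The marker is \emph{upward at $\lambda$} if $I$ contains $\lambda$ and some leaf above $\lambda$. \emph{Downward} is defined similarly.
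\end{definition}

The endpoint of $r_\mu$ is thus tied to the endpoint of $r$, for every $\mu\in I$.

\begin{construction}[Markers]\label{con:marker}
Take $\lambda$, $h$ and $a$ as in Lemma~\ref{lem:curve}, and write $a_\mu(t)$ for the point of $\mu$ over $a(t)$ when there is one. The path $a_\lambda$ is equivariant under a hyperbolic isometry, so it is a $(K,C)$-quasigeodesic for some $K,C$. By the local-to-global principle there is $N$ such that the paths in $\mathbb H^2$ which are $(K,C+1)$-quasigeodesic on all intervals of length $N$ are uniform quasigeodesics.

Let $I\subset\LL$ be a closed interval with $\lambda$ as an endpoint, on either side of $\lambda$. Take it so short that $I$ and $hI$ are nested, and that for all $\mu\in I$ the path $a_\mu$ is defined and $(K,C+1)$-quasigeodesic on $[-N-1,N+1]$. Replacing $h$ and $a(t)$ by $h^{-1}$ and $a(-t)$ if necessary, we have $h^{-1}I\subset I$. The identity
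\begin{equation}\label{eq:periodic}
a_\mu(t+n)=h^n\,a_{h^{-n}\mu}(t),\qquad \mu\in I,\quad n=0,1,2,\dots,
\end{equation}
shows that the $a_\mu$ are defined on $[0,\infty)$ and are uniform quasigeodesics there. The direction from $a_\mu(0)$ to $a_\mu(t)$ is continuous in $\mu$ for large $t$, and converges uniformly as $t\to\infty$. Hence $I$ and $a|_{[0,\infty)}$ form a marker.
\end{construction}

\begin{proposition}\label{prop:dense}
For every leaf $\lambda$ of $\wt\FF$, the markers that are upward at $\lambda$ have a dense set of endpoints in $\del\lambda$. So do the downward ones.
\end{proposition}

\begin{proof}
We treat upward markers. Given a leaf with nontrivial stabilizer, apply Construction~\ref{con:marker} on both sides of it. This gives two markers and an open flow segment $\tau$ crossing the leaf, such that each point $\tau\cap\mu$ is the initial point of $r_\mu$ for one of the two markers that is upward at $\mu$. By Gabai's theorem, every leaf of $\FF$ meets the image of some such $\tau$. By compactness, there are finitely many of these segments and a number $R$ such that every point of $M$ is within leafwise distance $R$ of one of their images.

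Consider all translates of the corresponding markers that are upward at $\lambda$. Their rays $r_\lambda$ are uniform quasigeodesics whose initial points are $R$-dense in $\lambda$. Suppose that their endpoints miss an open arc of $\del\lambda$, and let $H\subset\lambda$ be a half-plane whose closed ideal arc lies inside it. Then all the rays starting in $H$ pass through one compact set $D\subset\lambda$.

Fix one of the finitely many markers, with its data $a,h,I$, and let $\Sigma$ be the compact set $\{a_\mu(t):\mu\in I,\ 0\le t\le1\}$. Suppose that the ray in $\lambda$ of its translate by $f\in\pi_1(M)$ meets $D$. By \eqref{eq:periodic}, some $k=fh^n$ with $n\ge0$ satisfies $k\Sigma\cap D\ne\varnothing$, and the ray is the lift of $ka|_{[-n,\infty)}$. Only finitely many $k$ can occur, and the rays with a given $k$ are nested. So all the rays starting in $H$ lie in a bounded neighborhood of finitely many geodesics. This contradicts the $R$-density of initial points, since $H$ contains arbitrarily large disks outside any such neighborhood.
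\end{proof}

\section{Monotone maps from stars}\label{sec:maps}

\subsection{Stars}

A \emph{star for $\lambda$} is a union $Y\subset\Omega_\lambda$ of finitely many, and at least two, embedded rays called \emph{legs}, which are disjoint except for a common origin. We require the legs to converge to points $p_i\in\del\orb$, and their lifts to $\lambda$ to converge to \emph{distinct} points $\xi_i\in\del\lambda$. The $p_i$ are allowed to coincide.

Any two or more tied pairs $(p_i,\xi_i)$, finite in number and with distinct $\xi_i$, come from a star. Indeed, take disjoint tails of the rays in $\lambda$ that tie them, choose a properly embedded ray inside each tail, join these to a common origin by compact arcs, and project.

Number the legs cyclically in positive order. Let $S_i$ be the component of $\orb\ssm Y$ running from leg $i$ to leg $i+1$, and let $P_i$ be its limit set. Let $J_i=J_i(\lambda)$ be the open arc of $\del\lambda$ from $\xi_i$ to $\xi_{i+1}$. The sets $S_i$ and $P_i$ depend only on $Y$, and not on $\lambda$.

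\begin{observation}\label{obs:star}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item A sequence in $\lambda$ converging to a point of $J_i$ eventually projects into $S_i$. So points of $J_i$ can be tied only to points of $P_i$.
\item If $p_i=p_{i+1}$ then $P_i=\{p_i\}$, with at most one exceptional index $i$.
\end{enumerate}
\end{observation}

Part (i) holds because $\Theta|_\lambda$ is an orientation-preserving embedding. In (ii), legs $i$ and $i+1$ bound an open disk with limit set $\{p_i\}$, and this disk either equals $S_i$ or contains all the other $S_j$.

\begin{lemma}[Fine stars]\label{lem:fine}
Fix $x\in\lambda$, $\epsilon>0$, and a side of $\lambda$. There is a set $Y$ which is a star for $\lambda$ and for all nearby leaves $\mu$ on that side, such that the arcs $J_i(\mu)$ vary continuously and $\nu_x(J_i(\lambda))<\epsilon$ for all $i$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:dense}, finitely many markers on the given side cut $\del\lambda$ into arcs of measure less than $\epsilon$. Build $Y$ from their rays. The added compact arcs lift to all nearby leaves.
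\end{proof}

\subsection{Pinched arcs}

For $p\in\del\orb$, let $U_\lambda(p)$ be the interior of the set of points of $\del\lambda$ that are tied to no point other than $p$. We think of it as the arc pinched to $p$. For $x\in\lambda$ put
\[
\theta_p(x)=\nu_x\big(U_\lambda(p)\big).
\]

\begin{lemma}\label{lem:pinch}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For fixed $\lambda$, the sets $U_\lambda(p)$ are connected and pairwise disjoint. If $p$ is tied to two points of $\del\lambda$, then $U_\lambda(p)\ne\varnothing$.
\item The functions $\theta_p\colon\wt M\to[0,1]$ are equicontinuous. Where $0<\theta_p<1$, the two endpoints of $U_\lambda(p)$ vary continuously with $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Tied points are dense in $\del\lambda$, so the sets are disjoint, and points tied to $p$ are dense in $U_\lambda(p)$. If two points are tied to $p$, then Observation~\ref{obs:star}, applied to a star with two legs, shows that one of the open arcs between them lies in $U_\lambda(p)$. The remaining claims follow.

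(ii) Take $x$, $\epsilon$, a side and a star as in Lemma~\ref{lem:fine}. Let $y$ be close to $x$, in a leaf $\mu$ that equals $\lambda$ or lies on the chosen side. Let $U'_\mu(p)$ be the union of those $J_i(\mu)$ for which $P_i=\{p\}$. By Observation~\ref{obs:star}(i), $U'_\mu(p)\subset U_\mu(p)$. If $J_i(\mu)$ has both endpoints in $U_\mu(p)$, then $p_i=p_{i+1}=p$, so $J_i(\mu)\subset U'_\mu(p)$ with at most one exception. Since $U_\mu(p)$ is connected, it meets at most two further arcs. Hence
\[
\nu_y\big(U_\mu(p)\ssm U'_\mu(p)\big)<3\epsilon\qquad\text{for all }p\in\del\orb.
\]
The indices that make up $U'_\mu(p)$ do not depend on $\mu$, and the finitely many arcs $J_i(\mu)$ vary continuously. So $|\theta_p(y)-\theta_p(x)|<4\epsilon$ for all $p$ once $y$ is close enough to $x$. As $\epsilon$ and the side were arbitrary, this is equicontinuity. The same estimate shows that $U_\mu(p)\to U_\lambda(p)$ in measure in a chart of $E_\infty$. When the limiting arc has measure strictly between $0$ and $1$, the endpoints must converge.
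\end{proof}

\begin{proposition}[No pinching]\label{prop:nopinch}
Each $p\in\del\orb$ is tied to at most one point of each circle $\del\lambda$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:pinch}, the $\pi_1(M)$-invariant function $\theta=\sup_p\theta_p$ is continuous. Where $\theta>1/2$, exactly one $p$ has $\theta_p>1/2$. This $p$ is locally constant, and $\theta=\theta_p$ there.

\smallskip
\emph{We claim that $\theta$ never equals $2/3$.}
Near a point where it does, the geodesic of $\mu$ joining the endpoints of $U_\mu(p)$ varies continuously with $\mu$, and $\theta$ is a fixed strictly monotone function of the signed distance to this geodesic. Take as local coordinates the leaf, the signed distance, and the position along the geodesic. Then $\theta^{-1}(2/3)$ is a coordinate plane, which the leaves meet in parallel lines. Its image in $M$ is therefore a closed, two-sided, locally flat surface with a nonsingular foliation, that is, a union of tori.

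Let $T$ be one of these tori, let $\wt T$ be a component of its preimage, and let $\lambda$ be a leaf meeting $\wt T$. The point $p$ is constant along $\wt T$. So $\lambda\cap\wt T$ is a single complete curve equidistant from a geodesic, and $\lambda$ crosses $\wt T$ along it. In particular $\wt T$ is noncompact, so $T$ does not lie in a ball. As $M$ is irreducible and atoroidal, $T$ must bound a solid torus. Then $\wt T$ bounds a lift $\wt V\cong D^2\times\R$ of this solid torus, and $\wt V$ contains one side of the curve in $\lambda$. Hence $\wt V$ contains disks in $\lambda$ of every radius $R$.

Now $\wt V$ is a chain of translates of one compact piece, and such a disk meets only $O(R)$ of the translates. The piece is covered by finitely many flow boxes, each of which meets any leaf of $\wt\FF$ in at most one plaque, of bounded area. So the disk has area $O(R)$. This is false in the hyperbolic plane, and the claim follows.

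\smallskip
Suppose now that the proposition fails, so that some $U_\lambda(p)$ is nonempty. Then $\theta_p(x)\to1$ as $x\in\lambda$ approaches a point of $U_\lambda(p)$. By the claim, $\theta>2/3$ on all of $\wt M$. So the same $p$ realizes $\theta$ everywhere, and it is fixed by $\pi_1(M)$.

By \ref{F:skew}, $\phi$ is skew. A point on a boundary line of the strip is the endpoint of just one stable leaf, so it has cyclic stabilizer. Thus $p$ is an end of the strip. The connected set $\Omega_\lambda$ accumulates at $p$, and every stable or unstable leaf separates the two ends. By Lemma~\ref{lem:shadow}(ii), $\Omega_\lambda$ contains all points of $\orb$ near $p$. So by \ref{F:skew}, $\lambda$ crosses two flowlines that some $g\in\pi_1(M)$ translates in opposite directions. Then $g\lambda$ lies both above and below $\lambda$, a contradiction.
\end{proof}

\subsection{The monotone maps}

A map of oriented circles is \emph{monotone} if it is continuous, has degree one, and has connected point preimages.

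\begin{construction}[The maps $\pi_\lambda$]\label{con:maps}
Let $A_\lambda\subset\del\orb$ be the set of points tied to some point of $\del\lambda$. By Proposition~\ref{prop:nopinch}, being tied defines a function $A_\lambda\to\del\lambda$. Its image is dense by Proposition~\ref{prop:dense}. Three points with distinct images are the ends of a star, so they have the same cyclic order as their images. Such a function extends uniquely to a monotone map
\[
\pi_\lambda\colon\del\orb\to\del\lambda.
\]
Indeed, lift it to a nondecreasing function on a subset of $\R$ and extend by taking suprema; density of the image leaves no room for a jump or for another extension.
\end{construction}

In any star for $\lambda$ the $p_i$ are now known to be distinct, so $P_i$ is the closed arc from $p_i$ to $p_{i+1}$. By monotonicity,
\begin{equation}\label{eq:arcs}
\pi_\lambda(P_i)=\ol{J_i(\lambda)}.
\end{equation}

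\section{Simultaneous universal circles}

\subsection{The axioms}

The \emph{gaps} of a monotone map are the maximal open arcs on which it is constant. Its \emph{core} is what remains when they are removed.

\begin{definition}\label{def:uc}
Let $\pi_1(M)$ act faithfully on a circle $S$, preserving orientation. Monotone maps $m_\lambda\colon S\to\del\lambda$, one for each $\lambda\in\LL$, make $S$ a \emph{universal circle} for $\FF$ if:
\begin{enumerate}
\item $(\lambda,p)\mapsto m_\lambda(p)$ is continuous as a map $\LL\times S\to E_\infty$;
\item $m_{g\lambda}(gp)=g\,m_\lambda(p)$ for all $g$, $\lambda$ and $p$;
\item when no transversal joins $\lambda$ and $\lambda'$, the core of $m_\lambda$ lies in the closure of one gap of $m_{\lambda'}$.
\end{enumerate}
\end{definition}

We have made the closure in (3) explicit, as in \cite[Definition 2.1]{Kan12}. The condition in \cite{LMT} is to be read in the same way: it is deduced there from the disjointness of two shadows, which does not prevent them from sharing an ideal point.

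\begin{proof}[Proof of Theorem~\ref{th:main}]
Construction~\ref{con:maps} gives the maps and their uniqueness, and \ref{F:disk} gives the faithful action.

For (1), fix $(\lambda,p)$ and $x\in\lambda$, and take a star from Lemma~\ref{lem:fine}. The one or two arcs $P_i$ containing $p$ form a neighborhood of $p$. By \eqref{eq:arcs}, for $\mu$ near $\lambda$ on the chosen side, $\pi_\mu$ sends this neighborhood onto an arc that varies continuously with $\mu$. For $\mu=\lambda$ the arc contains $\pi_\lambda(p)$ and has visual measure less than $2\epsilon$. Since $\epsilon$ and the side were arbitrary, we have continuity at $(\lambda,p)$.

Condition (2) follows from uniqueness, since deck transformations preserve tied pairs.

For (3), no flowline meets both $\lambda$ and $\lambda'$. So the connected set $\Omega_\lambda$ misses every star for $\lambda'$, and its limit set $\Lambda$ lies in one of the arcs $P_i$ of that star. By \eqref{eq:arcs} and Lemma~\ref{lem:fine}, $\pi_{\lambda'}(\Lambda)$ is a single point. On the other hand, $\pi_\lambda$ is locally constant off $\ol{A_\lambda}$, because $\pi_\lambda(A_\lambda)$ is dense. The core of $\pi_\lambda$ is thus an infinite subset of $\ol{A_\lambda}\subset\Lambda$. It lies in one nondegenerate fiber of $\pi_{\lambda'}$, which is the closure of a gap.
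\end{proof}

\subsection{Foliation rays and frontiers}\label{sec:same}

It remains to recognize the maps $\pi_\lambda$ as those of \cite{LMT}. Compare the next statement with \cite[Lemma 5.1]{FLT26}, which is derived from Fenley's theorems.

\begin{proposition}\label{prop:same}
Suppose that $x_n\in\lambda$ converge to $\xi\in\del\lambda$ and that $\Theta(x_n)\to z\in\ol\orb$. If $z\in\del\orb$, put $Z=\{z\}$. Otherwise $z\in\orb\ssm\Omega_\lambda$, and we let $Z$ be the limit set of the component of $\orb\ssm\Omega_\lambda$ containing $z$. Then $\pi_\lambda(Z)=\{\xi\}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:shadow}, $Z$ is nonempty. Choose a star for $\lambda$ with $\xi$ in an arbitrarily short arc $J_i$. Then $z\in\ol{S_i}$. If $z\in\orb$, its component misses the star and so lies in $S_i$. In both cases $Z\subset P_i$, and \eqref{eq:arcs} gives $\pi_\lambda(Z)\subset\ol{J_i}$.
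\end{proof}

A \emph{foliation ray} in $\lambda$ is a properly embedded ray that projects into a stable or unstable leaf. Its projection converges to some $z\in\ol\orb$. By Proposition~\ref{prop:same}, the ray has only one accumulation point in $\del\lambda$, namely $\pi_\lambda(Z)$. This recovers \cite[Corollary 5.5]{Fen09} for atoroidal $M$.

It also shows that $\pi_\lambda$ obeys the two rules of \cite[Construction 3.5]{LMT}. If the projection of a foliation ray ends at a point of $\del\orb$, then $\pi_\lambda$ sends that point to the endpoint of the ray in $\del\lambda$. If the projection ends on a frontier component of $\Omega_\lambda$, then $\pi_\lambda$ sends the whole arc of $\del\orb$ cut off by that component to the endpoint of the ray. By Lemma~\ref{lem:shadow}(i), each end of a regular leaf eventually stays inside $\Omega_\lambda$ or eventually stays outside it. So these rules prescribe the map on a dense subset of $\del\orb$, and the two constructions agree.

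\begin{thebibliography}{LMT24b}

\bibitem[Bar95]{Bar95}
Thierry Barbot, \emph{Caract\'erisation des flots d'Anosov en dimension 3 par leurs feuilletages faibles}, Ergodic Theory Dynam. Systems \textbf{15} (1995), no.~2, 247--270.

\bibitem[BBM24]{BBM24}
Thomas Barthelm\'e, Christian Bonatti, and Kathryn Mann, \emph{Non-transitive pseudo-Anosov flows}, arXiv:2411.03586 (2024).

\bibitem[BM25]{BM25}
Thomas Barthelm\'e and Kathryn Mann, \emph{Pseudo-Anosov flows: a plane approach}, arXiv:2509.15375 (2025).

\bibitem[Bon23]{Bon23}
Christian Bonatti, \emph{Action on the circle at infinity of foliations of $\mathbb R^2$}, arXiv:2301.04530 (2023).

\bibitem[Can93]{Can93}
Alberto Candel, \emph{Uniformization of surface laminations}, Ann. Sci. \'Ecole Norm. Sup. \textbf{26} (1993), no.~4, 489--516.

\bibitem[CD03]{CD03}
Danny Calegari and Nathan Dunfield, \emph{Laminations and groups of homeomorphisms of the circle}, Invent. Math. \textbf{152} (2003), 149--204.

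\bibitem[Fen94]{Fen94}
S\'ergio~R. Fenley, \emph{Anosov flows in 3-manifolds}, Ann. of Math. \textbf{139} (1994), no.~1, 79--115.

\bibitem[Fen09]{Fen09}
S\'ergio~R. Fenley, \emph{Geometry of foliations and flows I: Almost transverse pseudo-Anosov flows and asymptotic behavior of foliations}, J. Differential Geom. \textbf{81} (2009), 1--89.

\bibitem[Fen12]{Fen12}
S\'ergio~R. Fenley, \emph{Ideal boundaries of pseudo-Anosov flows and uniform convergence groups with connections and applications to large scale geometry}, Geom. Topol. \textbf{16} (2012), no.~1, 1--110.

\bibitem[FLT26]{FLT26}
S\'ergio~R. Fenley, Michael~P. Landry, and Samuel~J. Taylor, \emph{Simultaneous universal circles and continuous extension}, arXiv:2607.05703 (2026).

\bibitem[FM01]{FM01}
S\'ergio~R. Fenley and Lee Mosher, \emph{Quasigeodesic flows in hyperbolic 3-manifolds}, Topology \textbf{40} (2001), no.~3, 503--537.

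\bibitem[Gab91]{Gab91}
David Gabai, \emph{Foliations and 3-manifolds}, Proceedings of the International Congress of Mathematicians (Kyoto, 1990), Math. Soc. Japan, 1991, 609--619.

\bibitem[Hua24]{Hua24}
Junzhi Huang, \emph{Depth-one foliations, pseudo-Anosov flows and universal circles}, arXiv:2410.07559 (2024).

\bibitem[Kan12]{Kan12}
Yosuke Kano, \emph{Taut foliations and the actions of fundamental groups on leaf spaces and universal circles}, arXiv:1203.2413 (2012).

\bibitem[KR17]{KR17}
William~H. Kazez and Rachel Roberts, \emph{$C^0$ approximations of foliations}, Geom. Topol. \textbf{21} (2017); arXiv:1509.08382.

\bibitem[Li02]{Li02}
Tao Li, \emph{Laminar branched surfaces in 3-manifolds}, Geom. Topol. \textbf{6} (2002), 153--194.

\bibitem[LMT24a]{LMT}
Michael~P. Landry, Yair~N. Minsky, and Samuel~J. Taylor, \emph{Simultaneous universal circles}, arXiv:2412.06986 (2024).

\bibitem[LMT24b]{LMTb}
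Michael~P. Landry, Yair~N. Minsky, and Samuel~J. Taylor, \emph{Transverse surfaces and pseudo-Anosov flows}, arXiv:2406.17717 (2024).

\bibitem[LT26]{LT26}
Michael~P. Landry and Samuel~J. Taylor, \emph{The Transverse Finiteness Conjecture for pseudo-Anosov flows via universal circles}, arXiv:2611.33320 (2026).

\bibitem[Nov65]{Nov65}
S.~P. Novikov, \emph{The topology of foliations}, Trudy Moskov. Mat. Ob\v{s}\v{c}. \textbf{14} (1965), 248--278.

\bibitem[Thu98]{Thu98}
William~P. Thurston, \emph{Three-manifolds, foliations and circles II: the transverse asymptotic geometry of foliations}, unfinished preprint, 1998.

\end{thebibliography}
\end{document}
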